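\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ds}{(-\Delta)^s}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\dt}{\mathsf t}
\newcommand{\ms}{\mathsf m}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title{The Berestycki--Lions conjecture for the fractional\\ Schr\"odinger equation with $s$ close to $1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
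\maketitle

\begin{abstract}
We classify the radial bound states of $\Ds u+u=|u|^{p-1}u$ in $\R^N$, $N\ge3$, for subcritical $p$ and $s\in(s_0,1)$. For every $k\ge0$ there is, up to sign, exactly one bound state with $k$ nodes, and it is radially nondegenerate. The threshold $s_0<1$ does not depend on $k$.
\end{abstract}

\section{Introduction and main results}

This paper concerns the radial solutions of the fractional scalar field equation
\begin{equation}\label{main}
\Ds u+u=|u|^{p-1}u\quad\text{in }\R^N,\qquad u(x)\to0\quad\text{as }|x|\to\infty,
\end{equation}
where $N\ge3$, $1<p<\frac{N+2}{N-2}$, and $\Ds$ is the operator with symbol $|\xi|^{2s}$. For $s\in(0,1)$,
\[
\Ds u(x)=c_{N,s}\,\mathrm{p.v.}\int_{\R^N}\frac{u(x)-u(y)}{|x-y|^{N+2s}}\,dy .
\]
A \emph{bound state} is a nontrivial continuous radial solution of \eqref{main}, and its \emph{nodes} are its zeros as a function of $r=|x|$. If $p<\frac{N+2s}{N-2s}$, the usual bootstrap shows that every nontrivial radial solution in $H^s(\R^N)$ is a bound state. A bound state is \emph{radially nondegenerate} if
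\begin{equation}\label{lin}
\Ds v+v=p|u|^{p-1}v\quad\text{in }\R^N
\end{equation}
has no bounded radial solution other than $v=0$.

For $s=1$, Berestycki and Lions \cite{BL} constructed infinitely many bound states and conjectured that there is exactly one, up to sign, for each number $k$ of nodes. Existence for each $k$ was proved in \cite{JK}, and uniqueness for $k=0$ by Kwong \cite{Kw}. For $k\ge1$, uniqueness was obtained for special nonlinearities \cite{CGY}, for almost critical $p$ \cite{AWY}, and, with computer assistance, for the first twenty states when $N=p=3$ \cite{CLS}. Tang \cite{T} then proved the conjecture for all subcritical powers. His theorem has since been extended to other local equations, see for instance \cite{CW,GJL,LSZ}. These works rest on the fact that a bound state solves an ordinary differential equation.

For $s<1$ the uniqueness theory deals with positive solutions. Ground states are unique by Fall and Valdinoci \cite{FV} for $s$ close to $1$, and by Frank, Lenzmann and Silvestre \cite{FL,FLS} for all $s$. For positive solutions without a Morse index assumption, see \cite{FW,JZZ}. Infinitely many bound states can be found variationally \cite{A}, but even counting their sign changes is difficult, as explained in \cite{CI} for a related problem. We know of no uniqueness result for sign-changing bound states with $s<1$. Our main result proves the Berestycki--Lions conjecture for an interval of fractional orders.

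\begin{theorem}\label{thm}
Let $N\ge3$ and $1<p<\frac{N+2}{N-2}$. There is $s_0=s_0(N,p)<1$ such that the following holds for all $s\in(s_0,1)$.
\begin{enumerate}
\item[(i)] Every bound state has finitely many nodes, all simple, and satisfies $|u(0)|>1$.
\item[(ii)] For every integer $k\ge0$ there is exactly one bound state with $k$ nodes and $u(0)>0$.
\item[(iii)] Every bound state is radially nondegenerate.
\end{enumerate}
\end{theorem}

The number $s_0$ is not explicit, and the range $s\le s_0$ remains open.

Uniqueness and nondegeneracy have been transferred from $s=1$ by compactness in \cite{FV}, and, with blow-up bounds uniform in $s$, by Dieb, Ianni and Salda\~na \cite{DIS} for positive solutions in bounded domains. We use this technique in Section~\ref{sec:compact}. By itself it can only give a threshold that depends on $k$, and two difficulties have to be overcome.

First, there is no compactness as $k\to\infty$. A highly excited state has a tall core, then a long oscillatory region, and finally a chain of distant concentric shells. In the oscillatory region we average the equation and its linearization, in the manner of Whitham \cite{W}, and show that the averaged problem is nondegenerate. In the chain, the algebraic tails of the shells may dominate the exponential ones, so the equation is not a perturbation of the local one there. We show that the interaction of nearest neighbours still prevails. Exponential interactions of radial layers and algebraic interactions of fractional spikes are familiar from \cite{MNW} and \cite{DPW}.

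Second, the sign of $u$ near infinity is that of $\int_{\R^N}u$, if this integral is not zero. Additional nodes could therefore appear in the tail. For large $k$ the integral is an alternating sum of about $k$ terms of comparable size, and we have to evaluate it with an error smaller than a single term.

Section~\ref{sec:pre} collects estimates that are uniform in $s$, the limit problems, and two Pohozaev identities. In Section~\ref{sec:blow} a blow-up argument in the spirit of \cite{GS} describes arbitrary sequences of bound states as $s\to1$. Sections~\ref{sec:compact} and~\ref{sec:noncompact} treat the two cases that arise. Section~\ref{sec:proof} concludes by continuation in $s$, as in \cite{FL}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}

We identify radial functions with their profiles and write
\[
\eps=1-s,\qquad g(u)=|u|^{p-1}u,\qquad \cD=x\cdot\nabla,\qquad \langle\varphi,\psi\rangle=\int_0^\infty\varphi\psi\,r^{N-1}dr .
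\]
We often write $g$ for $g(u)$. Let $\gamma_0=\frac{2(N-1)}{p+3}$ and $\nu=\frac{p-1}2\gamma_0$. Since $p$ is subcritical, $\nu<1$ and $\gamma_0<\frac N{p+1}<\frac2{p-1}$. We fix constants such that
\[
\tfrac N{p+1}<\gamma<\min\big\{\tfrac Np,\tfrac2{p-1},\tfrac{2(N-1)}{p+1}\big\},\qquad
0<\eta<\min\{1-\nu,N-\gamma p\},\qquad \tfrac2{p+1}<\theta<\theta_1<\theta_2<1 .
\]
In particular $\theta p>1$. Throughout, $s$ is close to $1$, so that $sp>1$ and $1-\frac{\gamma(p-1)}{2s}\ge c_1$ for a fixed $c_1>0$. A bound state satisfies $\|u\|_\infty>1$ by the maximum principle, and we set
\[
M=\|u\|_\infty,\qquad R=\max\{r:|u(r)|\ge\tfrac12\}.
\]
A \emph{marker} of $u$ is a radius at which $|u|=1$ and $uu'<0$. The number of markers is denoted by $K$. We call $u$ \emph{regular} if it is radially nondegenerate, $|u(0)|>1$, $u'\ne0$ wherever $|u|\in\{0,1\}$, and $u$ has exactly $K-1$ nodes.

Most of the paper deals with a sequence $s_n\to1^-$ and bound states $u_n$. We omit the index $n$ and pass to subsequences freely. Limits and the symbols $o(\cdot)$, $O(\cdot)$, $\asymp$ refer to $n\to\infty$, and $C,c>0$ do not depend on $n$. A statement proved along every sequence of radii or indices in some family holds uniformly in that family.

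\subsection{Regularity results and kernel estimates}

Let $\varkappa=\frac12\min\{p-1,1\}$ and $\|\varphi\|_*=\|\varphi\|_{L^\infty(B_2)}+\int|\varphi|(1+|x|)^{-N-2s}dx$.

\begin{lemma}\label{reg}
With $C$ independent of $s$,
\begin{align*}
\|\varphi\|_{C^1(B_1)}&\le C\big(\|\varphi\|_*+\|\Ds\varphi\|_{L^\infty(B_2)}\big),\\
\|\varphi\|_{C^{2,\varkappa}(B_1)}+\eps^{-1}\|\Ds\varphi+\Delta\varphi\|_{L^\infty(B_1)}&\le C\big(\|\varphi\|_*+\|\Ds\varphi\|_{C^{0,2\varkappa}(B_2)}\big).
\end{align*}
\end{lemma}

\begin{proof}
Cutting $\varphi$ off between $B_{7/4}$ and $B_2$ changes $\Ds\varphi$ in $B_{3/2}$ by a function whose derivatives are $O(\eps\|\varphi\|_*)$. The symbols $|\xi|^{-2s}$, cut off near $0$, form a bounded family of symbols of order $\varkappa-2$. The associated parametrices are uniformly pseudolocal and gain $2-\varkappa$ derivatives in H\"older--Zygmund spaces. This gives the bounds for $\varphi$. The remaining bound follows from Taylor's formula and $c_{N,s}|\mathbb S^{N-1}|=4N\eps+O(\eps^2)$.
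\end{proof}

Let $G=G_s$ be the kernel of $(\Ds+1)^{-1}$, so that \eqref{main} reads $u=G*g$. By Kato's formula \cite{Ka}, $G$ is a superposition, with a positive weight, of the kernels of $(-\Delta+t)^{-1}$, $t>0$. Hence $G$ is positive and radially decreasing, $\int G=1$, and
\begin{equation}\label{convex}
\rho\mapsto\int_{\mathbb S^{N-1}}G(x-\rho\hat y)\,d\hat y\quad\text{is positive, increasing and convex on }[0,|x|).
\end{equation}
Indeed, for the kernel of $(-\Delta+t)^{-1}$ this is a power series in $\rho^2$ with positive coefficients.

\begin{lemma}
For $j=0,1,2$ and $z\ne0$,
\begin{equation}\label{G}
|\nabla^jG(z)|\le C|z|^{\frac32-N-j},\qquad
\big|\nabla^j\big(G-G_1-c_{N,s}|z|^{-N-2s}\big)\big|\le C\eps|z|^{-N-3-j}.
\end{equation}
\end{lemma}

\begin{proof}
We have $|\partial^\beta\widehat G|\le C_\beta|\xi|^{-3/2-|\beta|}$. The function $h=|\xi|^2-|\xi|^{2s}$ satisfies $|\partial^\beta h|\le C_\beta\eps(|\xi|^{7/4}+|\xi|^{9/4})|\xi|^{-|\beta|}$, and its kernel away from $0$ is $c_{N,s}|z|^{-N-2s}$. Since $\widehat G-\widehat G_1-h=h(\widehat G\widehat G_1-1)$, the derivatives of this difference are bounded by $C_\beta\eps|\xi|^{3-|\beta|}$. A dyadic decomposition in $\xi$ gives both estimates.
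\end{proof}

By dominated convergence, $s\mapsto G_s\in L^1$ is continuous up to $s=1$. For $i=1,2$ put
\[
\Gamma_i(z)=|z|^{\frac32-N}\one_{|z|\le1}+e^{-\theta_i|z|}+\eps(1+|z|)^{-N-2s},\qquad \omega(t)=e^{-\theta t}+\eps(1+t)^{-2s}.
\]
By \eqref{G}, $|z|^j|\nabla^jG|\le C\Gamma_2$ for $j\le2$.

\begin{lemma}\label{absorb}
Let $\Omega$ be a sum of functions of the form $\Gamma_1*h$ with $h\ge0$, or $B\omega(\mathsf d)$ with $B\ge0$ constant and $\mathsf d\ge0$ $1$-Lipschitz. Then $\Gamma_2*\Omega\le C\Omega$. Moreover, there is $\delta_0>0$ such that every bounded $\varphi\ge0$ with $\varphi\le\delta_0\Gamma_2*\varphi+\Omega$ satisfies $\varphi\le2\Omega$.
\end{lemma}

\begin{proof}
For the first type use $\Gamma_2*\Gamma_1\le C\Gamma_1$. For the second type, the inequality $\omega(\mathsf d(y))\le Ce^{\theta|x-y|}\omega(\mathsf d(x))$ handles the first two terms of $\Gamma_2$. For the third term split the integral at $|x-y|=\mathsf d(x)/2$; both parts are at most $C\eps(1+\mathsf d(x))^{-2s}$. The last claim follows by iteration.
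\end{proof}

Applying this to $|u|\le G*|g|$, we obtain, for a small fixed $\delta_1>0$,
\begin{equation}\label{env0}
|u|\le C\,\Gamma_1*\big(|g|\one_{\{|u|\ge\delta_1\}}\big).
\end{equation}
In the same way, and by Lemma~\ref{reg}, each bound state and each bounded solution of \eqref{lin} decays like $|x|^{-N-2s}$ together with two derivatives. This justifies the integrations by parts below.

\subsection{The limit problems}

The first limit problem is \eqref{main} with $s=1$.

\begin{theorem}[Kwong \cite{Kw}, Tang \cite{T}]\label{tang}
Let $s=1$. Every bound state has finitely many nodes, and for each $k\ge0$ exactly one of them has $k$ nodes and $u(0)>0$. Its critical points and nodes interlace, $0=c_0<z_1<c_1<\dots<z_k<c_k$, and $|u(c_0)|>\dots>|u(c_k)|>1$. It is radially nondegenerate.
\end{theorem}

The first two sentences are contained in \cite[Theorem 2 and Section 2]{T}. The last one is the main step of the proof there \cite[Sections 3--5]{T}: the radial solution of \eqref{lin} with $v(0)=1$ satisfies $|v(r)|\to\infty$. Thus all bound states are regular when $s=1$. We need one more fact about them.

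\begin{lemma}\label{masssign}
If $s=1$, then $\int_{\R^N}g(u)=\int_{\R^N}u$ is not zero and has the sign of $u$ near infinity.
\end{lemma}

\begin{proof}
Let $z_{k+1}=\infty$, $X_j=\int_{z_j}^{c_j}|u|r^{N-1}dr$, $X_0=0$, and $Y_j=\int_{c_j}^{z_{j+1}}|u|r^{N-1}dr$. The energy of the radial equation decreases. So, among radii with the same value of $|u|$, the quantity $r^{N-1}/|u'|$ increases with $r$. Taking $|u|$ as the variable of integration gives $X_j<Y_j$.

Next let $j\ge1$ and assume that $u$ decreases on $[c_{j-1},c_j]$. Choose $\kappa>0$ so that the odd function $h(t)=t-\kappa(g(t)-t)$ is positive on $(0,|u(c_j)|)$ and negative beyond. The equation and the same change of variable give
\[
Y_{j-1}-X_j=\int_{c_{j-1}}^{c_j}u\,r^{N-1}dr=\int_{c_{j-1}}^{c_j}h(u)\,r^{N-1}dr<0 .
\]
Hence $X_j+Y_j$ increases with $j$, and the alternating sum has the sign of its last term.
\end{proof}

The second limit problem is $-\Delta\cU=g(\cU)$ in $\R^N$. Let $\cU$ be the radial solution with $\cU(0)=1$. Then
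\begin{equation}\label{liou}
r^\gamma\,\cU(r)\quad\text{is unbounded.}
\end{equation}
Otherwise, since $\gamma>\frac N{p+1}>\frac{N-2}2$, we would have $\cU\in L^{p+1}$ and $\nabla\cU\in L^2$, which the Pohozaev identity excludes.

The third limit problem is one-dimensional:
\begin{equation}\label{ode}
-q''=f(q),\qquad f(q)=g(q)-\mu q,\qquad \mu\in\{0,1\}.
\end{equation}
Its energy is $e=\frac12q'^2+F(q)$, where $F'=f$ and $F(0)=0$. For $e>0$ let $q(t;e)$ be the solution with $q(0)=\mu$ and $q'(0)<0$. It satisfies $q(t+T)=-q(t)$. If $\bar q=\max q$, then
\[
T(e)=2\int_0^1\Big(\tfrac{2}{p+1}\bar q^{\,p-1}(1-z^{p+1})-\mu(1-z^2)\Big)^{-1/2}dz,\qquad\text{so that}\quad T'(e)<0 .
\]
Put $J(e)=\int_0^Tq'^2dt$ and $P(e)=\int_0^TF(q)dt=eT-J/2$. Then $J'=T$. The function $y=\partial_eq$ solves the linearization of \eqref{ode}, and
\begin{equation}\label{y}
y(0)=0,\qquad q'y'-q''y=1,\qquad y(T)=-T'q'(T).
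\end{equation}
If $\mu=0$, then $J=c\,\bar q^{(p+3)/2}$ and $T=c'\bar q^{-(p-1)/2}$. If $\mu=1$, the same holds asymptotically as $e\to\infty$, while $T\to\infty$ and $J\to J(0)>0$ as $e\to0$. For $\mu=1$ and $e=0$ the nonzero solutions are the translates of $\pm Q$, where $Q>0$ is normalized by $Q(0)=1$, $Q'(0)<0$. The bounded solutions of the equation linearized at $Q$ are the multiples of $Q'$.

\subsection{Two Pohozaev identities}

Let $A\ge1$, $\ell=A^{-\frac{p-1}{2s}}$ and $U(x)=u(\ell x)/A$. Then $\Ds U=f(U)$ with $\mu=A^{1-p}$. We call the sequence $(U,L)$ a \emph{frame} if $A=1$ or $A\to\infty$, and
\[
L\to\infty,\qquad |U(r)|\le C\max\{1,(L/r)^\gamma\}.
\]
If $a\ge cL$, then by Lemma~\ref{reg} the functions $U(a+\cdot)$ converge in $C^2_{loc}(\R)$ to a bounded solution $q$ of \eqref{ode}. We call $q$ a \emph{local limit}.

Fix a smooth nonincreasing $\chi$ with $\chi=1$ on $(-\infty,-1]$ and $\chi=0$ on $[1,\infty)$. Let $\chi_a(r)=\chi(r-a)$ and
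\[
\cB_a(\varphi,\psi)=\big\langle\cD\varphi,\ \Ds(\chi_a\psi)-\chi_a\Ds\psi\big\rangle .
\]

\begin{lemma}\label{B}
Let $a\to\infty$ and $\Theta=1+(a/r)^{\gamma+\eta}$. Let $\varphi,\psi$ be radial, decaying, and bounded in $C^{2,\varkappa}$ on $\{|r-a|\le4\}$. Assume that one of them is $O(\Theta)$ and the other is $O((1+|r-a|)\Theta)$. Then
\[
a^{-N}\cB_a(\varphi,\psi)=\int\chi'(t)\,(\varphi''\psi-\varphi'\psi')(a+t)\,dt+o(1).
\]
\end{lemma}

\begin{proof}
The commutator equals $c_{N,s}\int(\chi_a(x)-\chi_a(y))\psi(y)|z|^{-N-2s}dy$, where $z=x-y$. Split the kernel smoothly at $|z|\approx1$. The near part is supported in $\{|r-a|\le2\}$ and equals $-2\chi_a'\psi'-\chi_a''\psi+o(1)$. It gives the stated integral.

In the far part we integrate $\cD$ by parts. This gives the bound
\[
C\eps\iint_{|z|>1/2}|\varphi(x)\psi(y)|\Big(|\chi_a(x)-\chi_a(y)|\big(1+\tfrac a{|z|}\big)+a|\nabla\chi_a(x)|\Big)\frac{dx\,dy}{|z|^{N+2s}} .
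\]
On the support of the integrand, $|\varphi(x)\psi(y)|\le C|z|(\Theta(x)+\Theta(y))$. Also $\int|\chi_a(x)-\chi_a(x-z)|dx\le Ca^{N-1}\min\{|z|,a\}$, and $\int_{B_a}\Theta\le Ca^N$. So the far part is at most $C\eps a^N\int_{|z|>1/2}|z|^{1-N-2s}dz=o(a^N)$.
\end{proof}

We have $\Ds\cD U=f'(U)\cD U+2sf(U)$. With $\kappa=\frac{p-1}{p+1}$ and $h(U)=2sUf(U)-N\kappa|U|^{p+1}$, this yields the first identity:
\begin{equation}\label{P1}
\cH_a(U):=\cB_a(U,U)+\kappa\langle\cD\chi_a,|U|^{p+1}\rangle=\langle\chi_a,h(U)\rangle .
\end{equation}

\begin{lemma}\label{aver}
In a frame, $(\frac12U'^2+F(U))(L\rho)$ converges locally uniformly in $\rho>0$ to a locally Lipschitz function $e(\rho)$. It satisfies $\rho e'=-(N-1)\overline{U'^2}$, where the bar denotes the weak limit. The product $\rho^{N-1}J(e(\rho))$ is locally constant on $\{e>0\}$. In particular, if $\mu\to0$, then either $e\equiv0$, or $e>0$ everywhere and the local limits at $L\rho$ have amplitude $c\rho^{-\gamma_0}$ and half-period $c'\rho^\nu$.
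\end{lemma}

\begin{proof}
Call the given function $e_n(\rho)$. By Lemma~\ref{B} and \eqref{ode}, $a^{-N}\cH_a(U)=2e_n(a/L)+o(1)$. Moreover $\kappa|U|^{p+1}=Uf(U)-2F(U)$ and $f(U)=-U''+o(1)$. Subtracting \eqref{P1} at two radii, we get
\[
\big[\rho^Ne_n\big]_{\rho_1}^{\rho_2}=\int_{\rho_1}^{\rho_2}\big(Ne_n-(N-1)U'(L\rho)^2\big)\rho^{N-1}d\rho+o(1).
\]
This gives the convergence and the equation for $e$. Where $e>0$ we have $\overline{U'^2}=J/T$, and we conclude using $J'=T$.
\end{proof}

For the second identity write $g=g^++g^-$ with $g^+=g\one_{r>a}$. Multiply $(\cD+\frac N{p+1})(u-G*g)=0$ by $g^+$ and integrate. This gives
\begin{equation}\label{P2}
\cI(a)+\frac{a^N|u(a)|^{p+1}}{p+1}=\cE(a),
\end{equation}
where, with $z=x-y$,
\begin{align*}
\cI(a)&=\frac1{|\mathbb S^{N-1}|}\iint g^+(x)g^-(y)\big(x\cdot\nabla G+\tfrac N{p+1}G\big)(z)\,dx\,dy=:-\iint_{\rho<a<r}g(r)g(\rho)\mathsf k(r,\rho)\,dr\,d\rho,\\
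\cE(a)&=-\frac1{|\mathbb S^{N-1}|}\iint g^+(x)g^+(y)\big(\tfrac12z\cdot\nabla G+\tfrac N{p+1}G\big)(z)\,dx\,dy .
\end{align*}
The force between two shells at distance $d$ will be
\[
S(d)=\tfrac12\Big(\int e^tQ^p\Big)\Big(\int e^{-t}Q^p\Big)e^{-d}+6\Big(\int Q^p\Big)^2\eps d^{-2-2s},\qquad\text{and we put}\quad \widehat S(d)=-dS'(d).
\]

\begin{lemma}\label{k}
Let $R\to\infty$, $R/3\le\rho<r\le3R$ and $d=r-\rho$. Then
\[
|\mathsf k|\le CR^N\big(S(d)+d^{-\frac12}\one_{d<1}\big),\qquad
d|\partial_r\mathsf k|+|(r\partial_r+\rho\partial_\rho)\mathsf k|\le CR^N\big(\widehat S(d)+d^{-\frac12}\one_{d<1}\big).
\]
If $d\to\infty$ and $r/R,\rho/R\to1$, then $\partial_r^j\mathsf k=(1+o(1))R^N\partial_d^j\big(\frac12e^{-d}+6\eps d^{-2-2s}\big)$ for $j=0,1$.
\end{lemma}

\begin{proof}
The operator $r\partial_r+\rho\partial_\rho$ acts on $G$ as $z\cdot\nabla$, and $|z|^2=d^2+r\rho|\hat x-\hat y|^2$ with $\hat x=x/|x|$. For $d\le1$ integrate the bounds in \eqref{G} over $\hat y$. For $d\ge1$ insert the expansion in \eqref{G}. The integral of $G_1$ over $\hat y$ is the Bessel product $(r\rho)^{1-N/2}K_{N/2-1}(r)I_{N/2-1}(\rho)$, which gives the exponential terms. Rescaling $\hat x-\hat y$ by $d/R$ gives the power terms, because $c_{N,s}\int_{\R^{N-1}}(d^2+|z'|^2)^{-\frac{N+2s}2}dz'=(2+o(1))\eps d^{-1-2s}$.
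\end{proof}

\section{Blow-up analysis}\label{sec:blow}

We measure the size of $u$ near the radius $r$ by
\[
A(r)=\max\Big\{1,\ \sup_{\rho>0}|u(\rho)|\min\{1,\rho/r\}^\gamma\Big\},\qquad \ell(r)=A(r)^{-\frac{p-1}{2s}},\qquad L(r)=\frac r{\ell(r)} ,
\]
and we put $\ell_0=M^{-\frac{p-1}{2s}}$. The function $A$ is nonincreasing, while $r^\gamma A$ and $L$ are nondecreasing. If $A(r_*),L(r_*)\to\infty$, these values of $A$ and $L$ define a frame, which we call the frame at $r_*$.

\begin{proposition}\label{struct}
Along a subsequence, either $M$ and $R$ are bounded, or $M,R\to\infty$ and the following holds.
\begin{enumerate}
\item[(a)] $u(\ell_0\,\cdot)/M\to\pm\cU$ in $C^2_{loc}(\R^N)$.
\item[(b)] If $r_*/\ell_0\to\infty$ and $r_*/R\to0$, then $A(r_*),L(r_*)\to\infty$, and $e>0$ in the frame at $r_*$.
\item[(c)] $(u,R)$ is a frame, called the outer frame. In it $e>0$ on $(0,1)$ and $e=0$ on $[1,\infty)$.
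\end{enumerate}
\end{proposition}

\begin{proof}
\textsl{Step 1. If $M\to\infty$, then (a) holds.} Let $|u(r_*)|=M$. If $r_*/\ell_0\to\infty$, the frame at $r_*$ has $e(1)>0$ and $|U|\le1$, contrary to Lemma~\ref{aver}. So $r_*\le C\ell_0$, and (a) follows from Lemma~\ref{reg}. As a consequence,
\begin{equation}\label{Alow}
A(r)\ge cM\min\{1,\ell_0/r\}^\gamma ,
\end{equation}
and $L(r)\to\infty$ if and only if $r/\ell_0\to\infty$.

\medskip
\textsl{Step 2. If $A(r_*),L(r_*)\to\infty$, then $e>0$ in the frame at $r_*$.} Otherwise $e\equiv0$. Let $\rho_*$ attain the supremum in $A(r_*)$. Then $\rho_*/r_*$ tends to $0$ or to $\infty$, and $A(\rho_*)=|u(\rho_*)|$.

If $\rho_*/r_*\to\infty$, the frame at $\rho_*$ has $e(1)>0$ and all its local limits are bounded by $1$. This contradicts Lemma~\ref{aver}. If $\rho_*/r_*\to0$, then $|u(r)|\le|u(\rho_*)|(\rho_*/r)^\gamma$ for $r\le r_*$. When $L(\rho_*)\to\infty$ this contradicts Lemma~\ref{aver}, because $\gamma>\gamma_0$. When $L(\rho_*)$ is bounded it contradicts \eqref{liou}.

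\medskip
\textsl{Step 3. The outer frame.} If $M\to\infty$, then by \eqref{Alow} Step 2 applies to every fixed $r_*$, so $R\to\infty$. Assume from now on that $R\to\infty$. By Step 2, $A(2R)$ is bounded, so $(u,R)$ is a frame. A solution of \eqref{ode} with $\mu=1$ and $|q|\le\frac12$ on a half-line tends to $0$ there. Hence $e=0$ on $[1,\infty)$, and $e\ge0$ everywhere by monotonicity.

Every local limit therefore vanishes or has a marker. Let $r_1>r_2>\dots$ be the markers, so that $r_1=R+O(1)$. Let $\dt(r)$ be the distance from $r$ to $[0,R/3]\cup\{r_1,r_2,\dots\}$. Then $\dt\le C$ wherever $|u|\ge\delta_1$. Since $\gamma p<N$, we have $\int_{B_{2R}}|g|\le CR^N$, and \eqref{env0} gives
\begin{equation}\label{env}
|u|\le C\omega(\dt)\quad\text{for }r\ge R/4,\qquad |u|\le CR^Nr^{-N-2s}\quad\text{for }r\ge2R.
\end{equation}
The first bound also holds with a slightly larger $\theta$. By \eqref{G} and \eqref{env}, for $a\le r_1$,
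\begin{equation}\label{far}
\text{the pairs with $r-\rho\ge cR$ contribute $O(R^{N-2s})$ to $\cI(a)$.}
\end{equation}
Suppose that $R/2\le a\le r_1$, $e(a/R)\to0$ and $\dt(a)\to\infty$. The local limit at every marker beyond $a$ is $\pm Q$. So \eqref{env} and dominated convergence give
\begin{equation}\label{E}
\cE(a)=(\cE_0+o(1))\sum_{r_l>a}r_l^{N-1},\qquad \cE_0=(N-1)\Big(\frac12-\frac1{p+1}\Big)\int Q^{p+1}>0 .
\end{equation}
To compute $\cE_0$, note that integration over a hyperplane turns $G_1$ into $k_0=\frac12e^{-|t|}$ and $z\cdot\nabla G_1$ into $tk_0'-(N-1)k_0$. Then use $k_0*Q^p=Q$ and $\frac12\int Q^p\,(tk_0')*Q^p=\int tQ^pQ'$.

\medskip
\textsl{Step 4. We show that $e>0$ on $(0,1)$.} Otherwise $e=0$ on $[1-2\delta,\infty)$ for some $\delta\in(0,\frac14)$. There $\overline{u'^2}=0$, so the number $m_*$ of markers beyond $(1-\delta)R$ is $o(R)$.

Let $(1-\delta)R\le a\le r_1$. Split $\cI(a)$ at $r-\rho=\dt(a)/2$. By Lemma~\ref{k}, \eqref{env} and \eqref{far}, the left side of \eqref{P2} is $O(R^N\dt(a)^{-2s})$. If $m$ markers lie beyond $a$, then \eqref{E} yields $\dt(a)\le C(R/m)^{1/(2s)}$. Apply this at the midpoints of the intervals into which the markers divide $[(1-\delta)R,r_1]$. We obtain
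\[
\delta R-C\le C\sum_{m\le m_*}(R/m)^{1/(2s)}=o(R),
\]
a contradiction. This proves (c).

Finally, $\rho^{N-1}J(e)=J(0)$ on $(0,1)$, so $e\to\infty$ as $\rho\to0$. Hence $M\to\infty$, and $A(r_*)\to\infty$ whenever $r_*/R\to0$. Steps 1 and 2 now give (a) and (b).
\end{proof}

\section{The compact case}\label{sec:compact}

Let $X$ be the space of continuous radial functions vanishing at infinity, with the supremum norm.

\begin{proposition}\label{compact}
Let $s_n\to s_*\le1$ and let $u_n$ be bound states with $M$ and $R$ bounded. Then a subsequence converges in $X$ and in $C^2_{loc}$ to a bound state $u_*$. If $s_*=1$, then $u_n$ is regular for large $n$.
\end{proposition}

\begin{proof}
Iterating $|u|\le2^{1-p}G*|u|+M^pG*\one_{B_R}$ shows that $u_n\to0$ at infinity uniformly in $n$. Together with Lemma~\ref{reg} and $M>1$, this gives the convergence.

Let $s_*=1$. The operator $v\mapsto G*(g'(u)v)$ is compact on $X$ and depends continuously on $(s,u)$ in norm. So Theorem~\ref{tang} implies that $u_n$ is radially nondegenerate. On a fixed large ball, the radii where $|u_n|\in\{0,1\}$ correspond to those of $u_*$. It remains to exclude nodes outside this ball.

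By \eqref{env0}, $|g(u_n)|\le C(e^{-\theta pr}+\eps^p(1+r)^{-(N+2s)p})$. Insert \eqref{G} in $u=G*g$. Since $\theta p>1$, dominated convergence gives, as $n\to\infty$ and $|x|\to\infty$,
\[
u_n(x)=(a_*+o(1))\,G_1(x)+\Big(\int_{\R^N}g(u_*)+o(1)\Big)c_{N,s}|x|^{-N-2s},\qquad a_*=\lim_{r\to\infty}\frac{u_*}{G_1}.
\]
Here $a_*\ne0$, because $|u_*|$ is a positive supersolution of $-\Delta+1$ near infinity. By Lemma~\ref{masssign} the two coefficients have the same sign, so $u_n(x)\ne0$.
\end{proof}

\section{The noncompact case}\label{sec:noncompact}

In this section $M,R\to\infty$, and we prove that $u$ is regular for large $n$. Let $r_1>\dots>r_K$ be the markers, $r_{K+1}=0$, and
\[
I_l=[r_{l+1},r_l],\qquad d_l=r_l-r_{l+1},\qquad \sigma_l=u(r_l)\in\{\pm1\}.
\]
A sequence of indices $m$ is an \emph{edge index} if $r_m/R\to1$. In that case $d_m\to\infty$, $m=o(R)$, and the local limit at $r_m$ is $\sigma_mQ$.

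Proposition~\ref{struct} has the following consequences. We have $|u(0)|>1$, and $u'\ne0$ where $|u|=1$. There is no node in $I_K$. By (b), $\cU$ has infinitely many zeros. If $\delta>0$ is fixed, $l<K$ and $r_l\le(1-\delta)R$, then $\sigma_{l+1}=-\sigma_l$, $d_l\asymp\ell(r_l)$, and $I_l$ contains exactly one node, which is simple. For such $l$ we also have $l\asymp R$, since $\int_0^Rdr/\ell(r)\le CR$. Finally, $|u'|\le CA/\ell$ by Lemma~\ref{reg}.

\subsection{The outer shells}

Let $\bar r_l$ be the midpoint of $I_l$ and $\bar r_0=2R$. The \emph{cell} of $r_l$ is $[\bar r_l,\bar r_{l-1}]$. The next lemma shows that two cells interact only through bounded neighbourhoods of their markers.

\begin{lemma}\label{dom}
Let $d\to\infty$, $\mathcal S\in\{S,\widehat S\}$ and $d'=d+t-t'$. On $\{t>-d/2,\ t'<d/2\}$, the functions
\[
\omega(|t|)^p\,\omega(|t'|)^p\,\big(\mathcal S(d')+d'^{-1/2}\one_{d'<1}\big)/\mathcal S(d)
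\]
are bounded by a fixed integrable function, up to errors that tend to $0$ in $L^1$.
\end{lemma}

\begin{proof}
Bound each of the three factors by its exponential part plus its algebraic part, counting the singular term with the former. The product of the three exponential parts is controlled by $C\mathcal S(d)(1+|t|+|t'|)e^{-(\theta p-1)(|t|+|t'|)}$, apart from the integrable singularity at $d'=0$.

Every other product contains a factor $\eps$. Where $d'\ge d/6$, the algebraic part of $\mathcal S(d')$ is at most $C\mathcal S(d)$, and the exponential part is at most $Ce^{-d/7}$. Where $d'<d/6$, we have $|t|,|t'|\ge d/3$, and these products have integral $O(\eps d^{-4sp})=o(\mathcal S(d))$.
\end{proof}

We also need some elementary facts about sequences of gaps. For $b=4$,
\[
\Sigma:=\sum_{\substack{i\ge0,\ j\ge1\\ (i,j)\ne(0,1)}}(i+j^{1-1/b})^{-b}\le(\zeta(4)-1)+(\zeta(3)-1)+\tfrac13\big(\zeta(\tfrac94)-1\big)<0.44 .
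\]
Fix $b\in(3.9,4)$ with $\Sigma<0.45$. The terms with $i\ge m/2$ or $j\ge m$ add up to $o(1/m)$. For $s$ close to $1$, the functions $d^bS(d)$ and $d^b\widehat S(d)$ decrease on $[5,\infty)$.

Given numbers $d_j\ge5$ and $\delta_j$, write $d_{il}=\sum_{j=i}^{l-1}d_j$ and $\delta_{il}=\sum_{j=i}^{l-1}\delta_j$. Let $\sum'$ denote the sum over $i\le m<l$ with $(i,l)\ne(m,m+1)$. If $d_j\ge\bar d\min\{1,m/j\}^{1/b}$ for all $j$, then
\begin{equation}\label{geo}
d_{m-i,m+j}\ge\bar d\,(i+j^{1-1/b}),\qquad\text{and hence}\qquad {\sum}'(\bar d/d_{il})^b\le\Sigma .
\end{equation}
The hypothesis holds if $S(d_j)\le\max\{1,j/m\}S(\bar d)$ for all $j$. Suppose now that it holds with $\bar d=(2^{-1/b}+o(1))d_m$, and that, for some $\Lambda>0$,
\begin{equation}\label{hyp}
\frac{|\delta_j|}{d_j}\le C\Lambda\ \text{ for all }j,\qquad
\frac{|\delta_j|}{d_j}\le(1+o(1))\Lambda\ \text{ for fixed }j-m,\qquad
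\frac{|\delta_m|}{d_m}=(1+o(1))\Lambda .
\end{equation}
Since $2\Sigma<0.9$, dominated convergence gives
\begin{equation}\label{stiff}
\sgn(\delta_m)\sum_{i\le m<l}(-1)^{l-i}S'(d_{il})\,\delta_{il}\ge\big(\tfrac1{10}-o(1)\big)\Lambda\widehat S(d_m).
\end{equation}

\begin{lemma}\label{gaps}
There is $\delta>0$ such that, with $R_*=(1-\delta)R$, for all $j,m$ with $r_j,r_m\ge R_*$,
\begin{equation}\label{gap}
\sigma_{m+1}=-\sigma_m,\qquad S(d_m)\asymp\frac mR,\qquad d_j\ge\big(2\max\{1,j/m\}\big)^{-1/b}d_m .
\end{equation}
Moreover, $d_{m+1}/d_m\to1$ for every edge index $m\to\infty$.
\end{lemma}

\begin{proof}
Take $\delta$ so small that $d_j\ge5$ for $r_j\ge R_*$. We only consider such indices. Put $H_m=\cE_0m/R$ and $y_m=S(d_m)/H_m$.

Let $m$ be an edge index. We use \eqref{P2} at $a=\bar r_m$ and split $\cI$ into pairs of cells. Note that $\omega(d_m/2)^{p+1}=o(S(d_m))$, because $\theta(p+1)>2$ and $sp>1$. Lemmas~\ref{k} and~\ref{dom} and \eqref{env}--\eqref{E} give
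\begin{equation}\label{balance}
\sum_{i\le m<l}\kappa_{il}\,S(d_{il})=(1+o(1))H_m .
\end{equation}
Here the $\kappa_{il}$ are bounded, and $\kappa_{il}=-\sigma_i\sigma_l+o(1)$ for fixed $i-m$ and $l-m$.

\medskip
\textsl{Step 1. Upper bound for $y_m$.} Suppose that $y_m=\max_jy_j\to\infty$. Then $m$ is an edge index, and \eqref{geo} holds with $\bar d=d_m$. So \eqref{balance} gives $(1-\Sigma-o(1))y_m\le1+o(1)$, a contradiction. Hence the $y_j$ are bounded.

Let $y^*$ be the largest limit of $y_m$ along edge indices, and choose $m$ with $y_m\to y^*$. If $y^*>1$, then $y_j\le(1+o(1))y_m$ for fixed $j-m$, and $y_j\le Cy_m$ for all $j$. The same computation, with dominated convergence, gives $y^*\le(1-\Sigma)^{-1}<1.9$.

\medskip
\textsl{Step 2. Signs and lower bound.} Let $m$ be any edge index and define $\bar d$ by $S(\bar d)=2H_m$. By Step 1 and \eqref{geo}, the terms in \eqref{balance} with $(i,l)\ne(m,m+1)$ add up to at most $(0.9+o(1))H_m$ in absolute value. Hence $\sigma_{m+1}=-\sigma_m$, and \eqref{balance} becomes
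\begin{equation}\label{alt}
\sum_{i\le m<l}(-1)^{l-i+1}S(d_{il})=(1+o(1))H_m .
\end{equation}
If $S(d)$ were $e^{-td}$, the left side would be $e^{-td_m}$ times two alternating sums with values in $[0,1]$. Since $S$ is a positive superposition of such exponentials, the left side is at most $S(d_m)$. So $y_m\ge1-o(1)$. After decreasing $\delta$ we have $0.95\le y_j\le1.9$ for all $j$, and \eqref{gap} follows.

\medskip
\textsl{Step 3. The ratio of consecutive gaps.} Let $\Lambda$ be the largest limit of $|\log(d_{m+1}/d_m)|$ along edge indices $m\to\infty$, and choose $m$ attaining it. Suppose that $\Lambda>0$. The gaps $d_j^{1-\tau}d_{j+1}^\tau$, $\tau\in[0,1]$, satisfy the last two relations in \eqref{gap}. Form the left side of \eqref{alt} with these gaps. By \eqref{stiff}, it changes by at least $c\Lambda H_m$ between $\tau=0$ and $\tau=1$. But by \eqref{alt} for $m$ and $m+1$, both end values are $(1+o(1))H_m$. Hence $\Lambda=0$.
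\end{proof}

In particular $d_{l+1}\asymp d_l$ for all $l$. Fix $c_0\in(0,\frac13)$ with $d_{l+1}\ge4c_0d_l$. Given numbers $\alpha_l$, their \emph{interpolant} is the continuous function $\alpha(r)$ with $\alpha(r_l)=\alpha_l$ that is constant on the two end pieces of $I_l$ of length $c_0d_l$, affine between them, and constant for $r\ge r_1$. We write $\delta_l=\alpha_l-\alpha_{l+1}$ and $\Phi_\tau(r)=r+\tau\alpha(r)$, and we also regard $\Phi_\tau$ as a radial map of $\R^N$.

\begin{lemma}\label{var}
Let $m$ be an edge index. Let $\mathcal C$ be the union of a set of consecutive cells with markers in $[R_*,\infty)$, including those of $r_m$ and $r_{m+1}$. Assume \eqref{hyp} for these indices. Let $\dot g$ be a function such that
\[
|\alpha|\le C\Lambda R,\quad|\dot g|\le C\Lambda\omega(\dt)^p\quad\text{on }\mathcal C,\qquad |\alpha|/R+|\dot g|=o(\Lambda)\quad\text{on each cell with $l-m$ fixed.}
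\]
Put $g_\tau=g+\tau\dot g$ and
\[
\cI_\tau=-\iint_{\rho<\bar r_m<r,\ \ r,\rho\in\mathcal C}g_\tau(r)g_\tau(\rho)\,\mathsf k(\Phi_\tau(r),\Phi_\tau(\rho))\,\Phi_\tau'(r)\Phi_\tau'(\rho)\,dr\,d\rho .
\]
Then $-\sgn(\delta_m)\,\partial_\tau\cI_\tau\ge c\Lambda mR^{N-1}$ at $\tau=0$. If $\Lambda\to0$, this holds for all $\tau\in[0,1]$.
\end{lemma}

\begin{proof}
Let $\tau=0$. The derivative of the kernel is
\[
\frac{\alpha(\rho)}\rho(r\partial_r+\rho\partial_\rho)\mathsf k+\Big(\alpha(r)-\frac r\rho\alpha(\rho)\Big)\partial_r\mathsf k ,
\]
and the last bracket is $O(\Lambda(r-\rho))$. By Lemmas~\ref{k} and~\ref{dom}, the cells of $r_i$ and $r_l$ contribute $O(\Lambda R^N\widehat S(d_{il}))$ to $\partial_\tau\cI_\tau$.

For fixed $i-m$ and $l-m$, only bounded neighbourhoods of the two markers matter. There $\alpha'=0$, and $\dot g$ and $\alpha/R$ are $o(\Lambda)$. So the contribution is
\[
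R^N\big((-1)^{l-i+1}S'(d_{il})\delta_{il}+o(\Lambda\widehat S(d_{il}))\big).
\]
Now apply \eqref{stiff} and \eqref{gap}.

If $\Lambda\to0$, then $\Phi_\tau'\to1$ uniformly. In the variable $\Phi_\tau(r)$ the same bounds hold with a slightly smaller $\theta$ and with the gaps $d_j+\tau\delta_j$. We only use this case when $d_m+\delta_m=d_{m+1}$, and we make that part of the hypothesis for $\tau>0$. Then $S(d_m+\tau\delta_m)\asymp m/R$, and the same proof applies.
\end{proof}

\begin{lemma}\label{rem}
Let $\cW\subset[R/4,\infty)$ be an interval. Assume that on $\cW$
\[
w=G*(\mathsf c\,w\one_\cW)+\cR,\qquad |w|\le B,\qquad w(r_l)=0,
\]
where $0\le\mathsf c\le C\omega(\dt)^{p-1}$ and $\mathsf c-g'(u)\to0$ uniformly.
\begin{enumerate}
\item[(i)] If $|\cR|\le\Omega$ with $\Omega$ as in Lemma~\ref{absorb}, then $|w|\le C(B\omega(\dt)+\Omega)$.
\item[(ii)] If $\liminf r_*/R\ge1$, $\dist(r_*,\partial\cW)\to\infty$ and $\cR(r_*+\cdot)=o(B)$ locally uniformly, then $w(r_*)=o(B)$.
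\end{enumerate}
\end{lemma}

\begin{proof}
The function $\mathsf c$ is small where $\dt$ is large, so (i) follows from Lemma~\ref{absorb}. In (ii), $w(r_*+\cdot)/B$ converges locally uniformly to a bounded solution of the linearization of \eqref{ode} at the local limit $q$. If $q=0$, this solution is zero. Otherwise it is a multiple of $q'$ that vanishes at the marker, so it is again zero.
\end{proof}

\subsection{Nondegeneracy}

\begin{proposition}\label{nondeg}
For large $n$, $u$ is radially nondegenerate.
\end{proposition}

\begin{proof}
Suppose that $v\ne0$ is a bounded radial solution of \eqref{lin}. Let $\alpha$ be the interpolant of $\alpha_l=-v(r_l)/u'(r_l)$, with $\alpha_{K+1}=0$. Put $w=v+\alpha u'$, so that $w(r_l)=0$. Define
\[
\Lambda_l=\max\Big\{\frac{|\delta_l|}{d_l},\ \frac{|\alpha_l|}{r_l},\ \sup_{I_l}\frac{|w|}A\Big\}\quad(1\le l\le K),\qquad \Lambda_0=\sup_{r\ge r_1}|w| .
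\]
With $r_0=r_1$, let $\cN=\max_lr_l^\eta\Lambda_l>0$ be attained at $l=m$. We exclude every possible position of $r_m$.

\medskip
\textsl{Step 1. The averaged linearized problem.} Take a frame at $r_*$ as in Proposition~\ref{struct}(b), or the outer frame with $r_*=R$. Normalize $v$ so that $\cN=r_*^\eta$. Rescale $v$ and $w$ like $u$, and $\alpha$ and $r_l$ like lengths, keeping their names. Then $\Lambda_l\le(L/r_l)^\eta$.

Let $a=r_l$ with $a/L\to\rho$ and $e(\rho)>0$. Changing the signs of $U$ and $v$ if necessary, assume $\sigma_l=1$. Put
\[
\xi_l=\frac{\alpha_l}{r_l},\qquad \beta_l=U'(r_l)\,(v+\alpha_lU')'(r_l),\qquad W=v+\xi_l\cD U=w+(\xi_lr-\alpha)U' .
\]
For $r\ge a/2$ we have $|W|\le C(1+|r-a|)$. For $r\le a/2$, the bound $|u'|\le CA/\ell$ and the monotonicity of $L(r)$ give $|W|\le Ca(a/r)^{\gamma+\eta}$. Moreover $\Ds W=f'(U)W+2s\xi_lf(U)$. By Lemma~\ref{reg}, $\beta_l$ is bounded. If $\beta_l\to\beta$ and $\xi_l\to\xi$, then by \eqref{y}
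\begin{equation}\label{loc}
W(a+t)\to\beta y+\xi tq',\qquad (v+\alpha_lU')(a+t)\to\beta y,\qquad \alpha_{l-1}-\alpha_l\to\beta T' .
\end{equation}

Since $\cB_a(U,\cD U)=0$, the equations for $v$ and $\cD U$ give $\cB_a(U,W)=2s\langle\chi_a,f(U)v\rangle$. By Lemma~\ref{B}, the left side is $a^N(\beta-\xi\int\chi'q'^2+o(1))$. Set
\[
Z_l=\int_0^{r_l}f(U)v\,r^{N-1}dr+\alpha_lr_l^{N-1}F(U(r_l)).
\]
As $v=-\alpha_lU'+O(1)$ near $a$, we have $\langle\chi_a,f(U)v\rangle=Z_l+a^N(\xi\int\chi'F(q)+o(1))$. Therefore
\begin{equation}\label{Z}
2r_l^{-N}Z_l=\beta_l+2\xi_le+o(1).
\end{equation}
On $I_{l-1}$ write $v=(v+\alpha_lU')-\alpha_lU'$ and integrate the second term by parts. By \eqref{loc},
\begin{equation}\label{dZ}
r_l^{1-N}(Z_{l-1}-Z_l)\to\beta\int_0^Tf(q)y+\beta T'F(q(T))+(N-1)\xi P=\beta P'+(N-1)\xi P .
\end{equation}

It follows that $\alpha_l/L$ and $\beta_l$, as functions of $r_l/L$, converge locally uniformly on $\{e>0\}$ to Lipschitz functions $\bar\alpha$ and $\bar\beta$. Since $r_{l-1}-r_l\to T$, relations \eqref{loc}--\eqref{dZ} give
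\[
\bar\alpha_\rho=\bar\beta\,\frac{T'}T,\qquad
\big(\rho^N\bar\beta+2\rho^{N-1}\bar\alpha e\big)_\rho=\frac{2\rho^{N-1}}T\Big(\bar\beta P'+(N-1)\frac{\bar\alpha}\rho P\Big).
\]
Using $P=eT-J/2$ and $e_\rho=-(N-1)J/(\rho T)$, the second equation becomes $\rho\bar\beta_\rho+(N-1)\bar\beta=-\bar\alpha e_\rho$. Consequently
\begin{equation}\label{slow}
\mathsf j:=\rho^{N-1}T(\bar\beta-\bar\alpha e_\rho)\ \text{ is constant},\qquad \Big(\frac{\bar\alpha}T\Big)_\rho=\mathsf j\,\rho^{1-N}\frac{T'}{T^3},\qquad |\bar\alpha|\le\rho^{1-\eta}.
\end{equation}

\medskip
\textsl{Step 2. We show that $\bar\alpha=\bar\beta=0$.} If $\mu\to0$, then $T=c\rho^\nu$ and \eqref{slow} gives $\bar\alpha=C_1\rho+C_2\rho^\nu$ on $(0,\infty)$. Since $\nu<1-\eta<1$, both coefficients vanish.

In the outer frame, $T\asymp\rho^\nu$ as $\rho\to0$ and $T\to\infty$ as $\rho\to1$. So $\bar\alpha/T\to0$ at both ends of $(0,1)$. Since $T'<0$, \eqref{slow} forces $\mathsf j=0$ and $\bar\alpha=0$.

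In both cases $\bar\beta=0$ as well. By \eqref{loc}, $\Lambda_l\to0$ whenever $r_l/L$ tends to a point of $\{e>0\}$. Hence $r_m/\ell_0$ is bounded or $r_m/R\to1$.

\medskip
\textsl{Step 3. The core.} Let $r_m\le C\ell_0$ and normalize $\cN=\ell_0^\eta$. Then $|v|\le CM(1+r/\ell_0)$. So $v(\ell_0\cdot)/M$ converges to a regular radial solution of the equation linearized at $\cU$, that is, to $C_1(\cD\cU+\frac2{p-1}\cU)$. If $r_l/\ell_0$ tends to a zero $z$ of $\cU$, then $|\alpha_l|/r_l\to|C_1|$, so $|C_1|\le z^{-\eta}$. The zeros of $\cU$ are unbounded, so $C_1=0$. Then $\Lambda_m\to0$, a contradiction.

\medskip
\textsl{Step 4. The edge.} Let $r_m/R\to1$ and normalize $\cN=R^\eta$. Then $\Lambda_m\to1$, and $\alpha=o(R)$ on $[R/4,\infty)$ by Step 2. With $Y=\alpha(r)x/r$, an integration by parts gives
\[
w-G*(g'(u)w)=\int\Big((Y(x)-Y(y))\cdot\nabla G(x-y)+\operatorname{div}Y(y)\,G(x-y)\Big)g(y)\,dy .
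\]
We have $|\nabla Y|+|w|/A\le C(1+R/r)^\eta$ and $\gamma p+\eta<N$. So Lemma~\ref{rem} applies on $\cW=[R/4,\infty)$ with $B=C$ and $|\cR|\le C\omega(\dt)$. Around each edge marker, $\nabla Y=o(1)$ on an interval whose length tends to infinity. Hence $\cR\to0$ at all radii with $\liminf r/R\ge1$. We conclude that $|w|\le C\omega(\dt)$ on $\cW$ and that $w\to0$ at these radii.

It follows that $m\ge1$ and $|\delta_m|/d_m\to1$. So \eqref{hyp} holds with $\Lambda=1$. Put $\dot g=g'(u)w$.

For fixed $n$, the function $u+\tau v$ solves $u=G*g(u)$ up to an error $o(\tau)$ in $C^1$. It therefore satisfies \eqref{P2} at $a=\Phi_\tau(\bar r_m)$ up to $o(\tau)$. Also $(u+\tau v)\circ\Phi_\tau=u+\tau w+o(\tau)$. Change variables by $\Phi_\tau$ and differentiate \eqref{P2} at $\tau=0$.

By Lemma~\ref{var}, the derivative of $\cI$ has modulus at least $cmR^{N-1}$; the pairs outside $\mathcal C$ contribute $O(R^{N-2s})$, as in \eqref{far}. The derivative of the boundary term is $O(R^N\omega(d_m/2)^{p+1})=o(mR^{N-1})$. In $\cE$, the kernel and its derivative are bounded by $C\Gamma_2$. Moreover $\dot g\to0$ uniformly for $r\ge\bar r_m$, and $\nabla Y\to0$ near the markers. So the derivative of $\cE$ is $o(\int|g^+|)=o(mR^{N-1})$. This is a contradiction.
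\end{proof}

\subsection{Counting the nodes}

\begin{lemma}\label{onezero}
If $m$ is an edge index, then $I_m$ contains exactly one node, and it is simple.
\end{lemma}

\begin{proof}
Assume $\sigma_m=1$. Choose $t_0<0$ with $Q'>0$ on $(-\infty,t_0]$. It suffices to show that $u'>0$ on $[r_{m+1},r_m+t_0]$. Suppose that the minimum of $u'$ there is $u'(r_*)\le0$. The local limits at the endpoints show that $t=\dt(r_*)\to\infty$.

Let $\zeta$ be a cut-off equal to $1$ for $|r-r_*|\le t/4$ and to $0$ for $|r-r_*|\ge t/2$. Then
\[
u'=\big(G*((1-\zeta)g)\big)'+G^\flat[\zeta'g]+G^\flat[\zeta g'(u)u'],\qquad G^\flat[\varphi](x)=\int G(x-y)\,\hat x\cdot\hat y\,\varphi(y)\,dy .
\]
Since $G$ is radially decreasing, $G^\flat$ acts on radial functions through a nonnegative kernel of mass at most $1$. So the last term at $r_*$ is at least $\frac12u'(r_*)$.

We treat the other two terms as in Lemmas~\ref{k} and~\ref{dom}, with one variable instead of two. Points of the cell of $r_l$ where $\zeta\ne1$ have distance at least $|r_l-r_*|/8$ from $r_*$. We find that the second term is $o(S(t))$. The cell of $r_l$ contributes $O(S(|r_l-r_*|))$ to the first term, and for fixed $l-m$ it contributes
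\[
\sgn(r_l-r_*)\,(\sigma_l+o(1))\,S_\pm(|r_l-r_*|).
\]
Here $S_\pm$ has the form of $S$ with other positive constants, which depend on the side of $r_*$. Radii outside these cells contribute $O(R^{-1-2s})=o(S(t))$.

On each side of $r_*$ the terms alternate, decrease, and begin with a positive one. By \eqref{gap}, the second marker on a side is at least $1+c$ times as far as the first. Hence the first term is at least $cS(t)$. We obtain $\frac12u'(r_*)>0$, a contradiction.
\end{proof}

To exclude nodes beyond $r_1$ we compare each interval $I_l$ with the next one. From now on $\alpha$ is the interpolant of $\alpha_l=-d_l$, and $\Phi=\Phi_1$. Then $\delta_l=d_{l+1}-d_l$, and $\Phi$ maps $I_l$ increasingly onto $I_{l+1}$, midpoint to midpoint. Put
\[
w=-u\circ\Phi-u,\qquad \dot g=g(u+w)-g(u),\qquad\text{so that}\quad w(r_l)=0 .
\]
Since $S(d_l)\asymp l/R$, there is $c_*>0$ such that
\begin{equation}\label{cstar}
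\omega(c_0d_l/4)+l\,d_l/R\le C(l/R)^{2c_*}\qquad\text{for }r_l\ge R_* .
\end{equation}
Define the weights $\mathfrak a_l=1/l+d_l/r_l$ and $\mathfrak b_l=\mathfrak a_l\,(l^{-1/2}+(l/R)^{c_*})$. If $r_l\le(1-\delta)R$ with $\delta$ fixed, then $\mathfrak a_l\asymp\mathfrak b_l\asymp d_l/r_l$. For edge indices, $l\mathfrak a_l\to1$.

\begin{lemma}\label{shift}
For $l\le K-2$ we have $|\delta_l|\le C\mathfrak a_ld_l$, and $|w|\le C\mathfrak b_lA$ on $I_l$. There is $l_0$ such that $|w|\le C\omega(\dt)/l$ on $I_l$ if $l\ge l_0$ and $r_l\ge R_*$.
\end{lemma}

\begin{proof}
Let $\cN$ be the maximum over $l\le K-2$ of the quotients $|\delta_l|/(\mathfrak a_ld_l)$ and $\sup_{I_l}|w|/(\mathfrak b_lA)$. Suppose that $\cN\to\infty$ and that it is attained at $l=m$. Since $|\delta_l|/d_l$ and $|w|/A$ are bounded, $m\to\infty$ and $r_m/\ell_0\to\infty$.

\medskip
\textsl{Case 1: $m$ is not an edge index.} We work in the frame at $r_m$ or in the outer frame. Let $a=r_m$, $\lambda=r_{m+1}/r_m$, and
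\[
\widetilde U(x)=-U(\lambda x),\qquad W=\widetilde U-U,\qquad \vartheta=\cN/a .
\]
Then $a(1-\lambda)\to T$, $W(a)=0$, and $\Ds\widetilde U=\lambda^{2s}f(\widetilde U)$. The functions $U$ and $\widetilde U$ have the same local limit $q$ at $a$. For $|r-a|\le ca$ we have $|w|\le C\vartheta$ and $|\Phi(r)-\lambda r|\le C\vartheta|r-a|$. Elsewhere we use the bound in the definition of a frame. Altogether
\[
|W|\le C\vartheta(1+|r-a|)(1+(a/r)^\gamma).
\]
Now apply \eqref{P1} to $U$ and, with the factor $\lambda^{2s}$, to $\widetilde U$. Since $h$ is even,
\begin{align}
\cH_a(\widetilde U)-\cH_a(U)&=(1-\lambda^{2s})\kappa\langle\cD\chi_a,|\widetilde U|^{p+1}\rangle+(\lambda^{2s-N}-1)\cH_a(U)+\lambda^{2s-N}\langle\chi_a(\cdot/\lambda)-\chi_a,h(U)\rangle\notag\\
&=a^{N-1}(c(q)+o(1)),\label{dH}
\end{align}
where the number $c(q)$ depends only on $q$. By Lemma~\ref{reg}, $W(a+\cdot)/\vartheta$ converges to some $W_\infty$. By Lemma~\ref{B}, the left side of \eqref{dH}, divided by $a^N\vartheta$, tends to
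\[
\mathcal L(W_\infty)=\int\chi'\big(W_\infty''q+q''W_\infty-2q'W_\infty'+(p-1)g(q)W_\infty\big)dt .
\]
On solutions of the linearized equation, $\mathcal L(W_\infty)=2(q'W_\infty'-q''W_\infty)$. Since $a\vartheta\to\infty$, $W_\infty$ is such a solution, and $\mathcal L(W_\infty)=W_\infty(0)=0$. So $W_\infty=0$.

Thus the marker $r_{m+2}/\lambda$ of $\widetilde U$ differs from $r_{m+1}$ by $o(\vartheta)$. Hence $\delta_m=o(\vartheta)$, and $w=o(\vartheta)$ on $I_m$. This contradicts the choice of $m$.

\medskip
\textsl{Case 2: $m$ is an edge index.} Put $\Lambda=\cN/m$ and $B=\cN\mathfrak b_m=o(\Lambda)$. Let $\cW=[r_{4m},r_{\lceil m/4\rceil}]$, and let $\mathcal C$ consist of the cells with $m/2\le l\le2m$. On $\cW$ we have $|w|\le CB$ and $|\alpha'|+|\alpha|/R\le C\Lambda$. Moreover $\alpha'\to0$ by Lemma~\ref{gaps}, so $|u+w|\le C\omega(\dt)$.

Evaluate $u=G*g$ at $x$ and at $\Phi(x)$, and change variables. We get $w=G*(\dot g\one_\cW)+\cR$ on $\cW$, where
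\[
\cR(x)=\int_\cW\big(G(\Phi x-\Phi y)\det\nabla\Phi(y)-G(x-y)\big)g(u+w)(y)\,dy+O\big(\omega(\dist(r,\partial\cW))\big).
\]
The kernel in this integral is $O(\Lambda\Gamma_2)$, so the integral is $O(\Lambda\omega(\dt))$. On $\mathcal C$, the last term is at most $C\omega(cmd_m)\le Cm^{-3/2}\omega(\dt)$. By Lemma~\ref{rem}(i),
\begin{equation}\label{wenv}
|w|\le C\Lambda\omega(\dt)\quad\text{on }\mathcal C .
\end{equation}
If $|x|$ and $|y|$ lie in one interval where $\alpha$ is constant, the kernel is $O(\Gamma_2d_m/R)$. Therefore, near $I_m$, \eqref{cstar} gives
\[
|\cR|\le C\big(\Lambda\omega(c_0d_m/4)+d_m/R+m^{-3/2}\big)=o(B).
\]
By Lemma~\ref{rem}(ii), $w=o(B)$ on $I_m$. So the maximum $\cN$ is attained by the first quotient. Hence \eqref{hyp} holds, $\Lambda\to0$, and Lemma~\ref{var} yields $|\cI_1-\cI_0|\ge c\cN R^{N-1}$.

On the other hand, $\cI_0$ and $\cI_1$ differ from $\cI(\bar r_m)$ and $\cI(\bar r_{m+1})$ by $o(R^{N-1})$. Indeed, by \eqref{far}, \eqref{geo} and the choice of $b$, the omitted pairs contribute $o(1/m)R^NS(d_m)+O(R^{N-2s})$. By \eqref{wenv}, the boundary terms in \eqref{P2} at these two radii differ by $o(\Lambda R^NS(d_m))=o(\cN R^{N-1})$. Finally, $\cE(\bar r_{m+1})-\cE(\bar r_m)=O(R^{N-1})$. This contradicts $\cN\to\infty$.

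\medskip
Thus $\cN$ is bounded. For edge indices $l\to\infty$, the proof of \eqref{wenv} with $\Lambda=C/l$ gives the last claim. For the other indices with $r_l\ge R_*$ it holds because $\dt$ is bounded on $I_l$.
\end{proof}

Let $\ms(\rho)=\int_0^\rho g\,r^{N-1}dr$.

\begin{lemma}\label{cancel}
Uniformly in $l$, $\ms(r_l)+\ms(r_{l+1})=o(R^{N-1})$. Moreover, $\int_\rho^{\rho'}\ms\,dr=o(R^N)$ uniformly for $0\le\rho\le\rho'\le r_1+C$.
\end{lemma}

\begin{proof}
Let $c_2=N-1-\gamma\frac{p+1}2>0$. For $r_l\le R/2$,
\begin{equation}\label{lobe}
\int_{I_l}|g|r^{N-1}dr\le CA(r_l)^p\ell(r_l)r_l^{N-1}\le CR^{N-1}(r_l/R)^{c_2}.
\end{equation}
So the two innermost intervals are negligible, and we have to estimate $\sum_{j=l}^{K-2}\mathsf n_j$, where
\[
\mathsf n_j=\ms(r_j)-\ms(r_{j+2})=\int_{I_j}\big(g(u)r^{N-1}-g(u+w)\Phi^{N-1}\Phi'\big)dr .
\]
Fix a small $\delta>0$ and a large $l_1\ge l_0$. We distinguish three regions.

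If $r_j\le\delta R$, then Lemma~\ref{shift} and \eqref{lobe} give $|\mathsf n_j|\le C\frac{d_j}{r_j}R^{N-1}(r_j/R)^{c_2}$. These terms add up to at most $C\delta^{c_2}R^{N-1}$.

Let $r_j\ge(1-\delta)R$, so that $j\le C\delta R$. If $j<l_1$, then $\mathsf n_j=o(R^{N-1})$, because the local limits are $\pm Q$ with alternating signs. If $j\ge l_1$, interpolating the two bounds for $w$ in Lemma~\ref{shift} gives $|\dot g|\le C\mathfrak b_j^{1/3}j^{-2/3}\omega(\dt)^{p-1/3}$. The function $\omega^{p-1/3}$ is integrable, and $\alpha'=0$ where $\dt<c_0d_j$. By \eqref{cstar},
\[
|\mathsf n_j|\le CR^{N-1}j^{-1}\big(j^{-1/2}+(j/R)^{c_*}\big)^{1/3}.
\]
These terms add up to at most $C(l_1^{-1/6}+\delta^{c_*/3})R^{N-1}$.

Finally let $r_j/R\to\rho\in[\delta,1-\delta]$. Repeat Case 1 of the previous proof for $\sigma_ju$, with $a=r_j$ and $\vartheta=1/a$. The limit now solves
\[
-W_\infty''-f'(q)W_\infty=-2Tf(q),\qquad W_\infty(0)=0,\qquad\mathcal L(W_\infty)=c(q).
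\]
As shown there, the homogeneous problem has only the trivial solution. So $W_\infty$ depends only on $\rho$. Since
\[
\sigma_j\mathsf n_j=\int_{r_{j+1}}^{a}g(U)r^{N-1}dr-\lambda^N\int_{r_{j+2}/\lambda}^{a}g(\widetilde U)r^{N-1}dr,
\]
the numbers $R^{2-N}\sigma_j\mathsf n_j$ have a finite limit that depends only on $\rho$. Hence $\mathsf n_j+\mathsf n_{j+1}=o(R^{N-2})$, and any block of consecutive terms in this region has sum $o(R^{N-1})$.

Letting $\delta\to0$ and $l_1\to\infty$ proves the first claim. It implies $|\ms|\le CR^{N-1}$. It also shows that the local limits of $R^{1-N}\ms$ at $\rho\in(0,1)$ change sign under translation by $T$. They have mean zero, and the second claim follows.
\end{proof}

\begin{proposition}\label{regular}
For large $n$, $u$ has no node in $[r_1,\infty)$. Hence $u$ is regular.
\end{proposition}

\begin{proof}
Assume $\sigma_1=1$ and put $m_0=\int_\R Q^p$. Fix $t_1>0$ with $\int_{t_1}^\infty Q^p\le m_0/10$ and let $\hat r=r_1+t_1$. Then $u>0$ on $[r_1,\hat r]$. By Lemma~\ref{cancel} and \eqref{env}, on the cell of an edge marker $r_l$,
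\[
R^{1-N}\ms(r)=\sigma_l\Big(\int_{-\infty}^{r-r_l}Q^p-\frac{m_0}2\Big)+o(1)\qquad(r\le\hat r).
\]
In particular $\ms(\hat r)\ge(0.4\,m_0-o(1))R^{N-1}$. We claim that
\begin{equation}\label{claim}
\int_\rho^{\hat r}(r-\rho)\,g\,r^{N-1}dr=\int_\rho^{\hat r}\big(\ms(\hat r)-\ms(r)\big)dr\ge0\qquad\text{for all }\rho\in[0,\hat r].
\end{equation}
If $\hat r-\rho$ is bounded, then $g>0$ on $[\rho,\hat r]$. If $\hat r-\rho\ge cR$, the claim follows from Lemma~\ref{cancel}. It remains to treat $\hat r-\rho\to\infty$ with $\rho/R\to1$. Then $R^{1-N}\ms$ is close to $(-1)^lm_0/2$ on $I_l$, except near the endpoints. By \eqref{gap}, $d_{2j}\le2d_{2j-1}$, so the intervals with $l$ odd fill at least one third of $[\rho,r_1]$. The mean of $R^{1-N}\ms$ over $[\rho,\hat r]$ is therefore at most $m_0/6+o(1)$. This proves \eqref{claim}.

By \eqref{claim} and $\ms(\hat r)>0$, we have $\int_0^{\hat r}\psi\,g\,r^{N-1}dr>0$ for every positive, increasing, convex $\psi$. So \eqref{convex} gives $G*(g\one_{B_{\hat r}})>0$ for $r>\hat r$.

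Suppose that $u\le0$ somewhere in $(\hat r,\infty)$. Then $u$ attains there a minimum $-\tau$ with $0\le\tau<1$. At the minimum point, $-\tau>G*(g\one_{r>\hat r})\ge-\tau^p$, which is impossible.

Together with Lemma~\ref{onezero}, this shows that $u$ has one simple node in each of $I_1,\dots,I_{K-1}$ and no other node. By Proposition~\ref{nondeg}, $u$ is regular.
\end{proof}

\section{Proof of Theorem~\ref{thm}}\label{sec:proof}

\textsl{Step 1. Uniform regularity and bounds.} There are $s_0<1$ and $C$ such that, for $s\in(s_0,1)$, every bound state is regular and satisfies
\begin{equation}\label{apriori}
R\le CK,\qquad M^{c_1}\le CK^\gamma .
\end{equation}
Otherwise there is a sequence $s_n\to1^-$ of counterexamples with $C=n$, to which we apply Proposition~\ref{struct}. If $M$ and $R$ are bounded, Proposition~\ref{compact} gives a contradiction. If $M,R\to\infty$, then $u_n$ is regular by Proposition~\ref{regular}, and $K\asymp R$. Moreover, \eqref{Alow} and $A(R)\le C$ give $M^{c_1}\le CR^\gamma$. This is again a contradiction. In particular, (i) and (iii) hold.

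\medskip
\noindent\textsl{Step 2. Continuation.} Fix $k\ge0$. Let $\mathcal M_k$ be the set of pairs $(s,u)\in(s_0,1]\times X$ such that $u$ is a bound state with $u(0)>0$ and $k+1$ markers. By Step 1 and Theorem~\ref{tang}, these are exactly the bound states with $u(0)>0$ and $k$ nodes.

The map $(s,u)\mapsto u-G_s*g(u)$ and its derivative in $u$ are continuous on $(s_0,1]\times X$. At a bound state this derivative is an injective compact perturbation of the identity, so it is invertible. By the implicit function theorem, the bound states near $(s,u)$ form a continuous curve parametrized by $s$. Along this curve $K$ and the sign of $u(0)$ are constant, by Lemma~\ref{reg} and regularity. So the projection $\mathcal M_k\to(s_0,1]$ is a local homeomorphism.

By \eqref{apriori} and Proposition~\ref{compact}, the projection is proper. Hence the number of points in its fibres is finite and constant. By Theorem~\ref{tang}, this number equals one at $s=1$. This proves (ii). \qed

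\begin{thebibliography}{99}

\bibitem{A} V.~Ambrosio. Mountain pass solutions for the fractional Berestycki--Lions problem. \emph{Adv. Differential Equations}, 23:455--488, 2018.

\bibitem{AWY} W.~Ao, J.~Wei, and W.~Yao. Uniqueness and nondegeneracy of sign-changing radial solutions to an almost critical elliptic problem. \emph{Adv. Differential Equations}, 21:1049--1084, 2016.

\bibitem{BL} H.~Berestycki and P.-L.~Lions. Nonlinear scalar field equations, I and II. \emph{Arch. Rational Mech. Anal.}, 82:313--375, 1983.

\bibitem{CW} Z.~Cheng and S.~Wang. Uniqueness and radial nondegeneracy of nodal states for a mixed-power scalar field equation. arXiv:2610.38347, 2026.

\bibitem{CLS} A.~Cohen, Z.~Li, and W.~Schlag. Uniqueness of excited states to $-\Delta u+u-u^3=0$ in three dimensions. \emph{Anal. PDE}, 17:1887--1906, 2024.

\bibitem{CI} G.~Cora and A.~Iacopetti. On the structure of the nodal set and asymptotics of least energy sign-changing radial solutions of the fractional Brezis--Nirenberg problem. arXiv:1708.06149, 2017.

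\bibitem{CGY} C.~Cort\'azar, M.~Garc\'ia-Huidobro, and C.~S.~Yarur. On the uniqueness of sign changing bound state solutions of a semilinear equation. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 28:599--621, 2011.

\bibitem{DPW} J.~D\'avila, M.~del Pino, and J.~Wei. Concentrating standing waves for the fractional nonlinear Schr\"odinger equation. \emph{J. Differential Equations}, 256:858--892, 2014.

\bibitem{DIS} A.~Dieb, I.~Ianni, and A.~Salda\~na. Uniqueness and nondegeneracy for Dirichlet fractional problems in bounded domains via asymptotic methods. \emph{Nonlinear Anal.}, 236:113354, 2023.

\bibitem{FV} M.~M.~Fall and E.~Valdinoci. Uniqueness and nondegeneracy of positive solutions of $(-\Delta)^su+u=u^p$ in $\R^N$ when $s$ is close to 1. \emph{Comm. Math. Phys.}, 329:383--404, 2014.

\bibitem{FW} M.~M.~Fall and T.~Weth. Nondegeneracy properties and uniqueness of positive solutions to a class of fractional semilinear equations. arXiv:2310.10577, 2023.

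\bibitem{FL} R.~L.~Frank and E.~Lenzmann. Uniqueness of non-linear ground states for fractional Laplacians in $\R$. \emph{Acta Math.}, 210:261--318, 2013.

\bibitem{FLS} R.~L.~Frank, E.~Lenzmann, and L.~Silvestre. Uniqueness of radial solutions for the fractional Laplacian. \emph{Comm. Pure Appl. Math.}, 69:1671--1726, 2016.

\bibitem{GS} B.~Gidas and J.~Spruck. A priori bounds for positive solutions of nonlinear elliptic equations. \emph{Comm. Partial Differential Equations}, 6:883--901, 1981.

\bibitem{GJL} Y.~Guo, W.~Ji, and Y.~Luo. Uniqueness of bound states for double-power scalar field equations. arXiv:2610.15232, 2026.

\bibitem{JZZ} Y.~Jiang, X.~Zeng, and H.-S.~Zhou. Uniqueness and nondegeneracy of positive solutions for a class of fractional Schr\"odinger equations in $\R$. arXiv:2611.20376, 2026.

\bibitem{JK} C.~Jones and T.~K\"upper. On the infinitely many solutions of a semilinear elliptic equation. \emph{SIAM J. Math. Anal.}, 17:803--835, 1986.

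\bibitem{Ka} T.~Kato. Note on fractional powers of linear operators. \emph{Proc. Japan Acad.}, 36:94--96, 1960.

\bibitem{Kw} M.~K.~Kwong. Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$. \emph{Arch. Rational Mech. Anal.}, 105:243--266, 1989.

\bibitem{LSZ} T.~Liu, X.~Sun, and W.~Zou. Uniqueness of bound states to the logarithmic Schr\"odinger equation. arXiv:2606.19077, 2026.

\bibitem{MNW} A.~Malchiodi, W.-M.~Ni, and J.~Wei. Multiple clustered layer solutions for semilinear Neumann problems on a ball. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 22:143--163, 2005.

\bibitem{T} M.~Tang. Uniqueness of bound states to $\Delta u-u+|u|^{p-1}u=0$ in $\R^n$, $n\ge3$. arXiv:2409.06915, 2024.

\bibitem{W} G.~B.~Whitham. \emph{Linear and Nonlinear Waves}. Wiley, New York, 1974.

\end{thebibliography}
\end{document}
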